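# Which smooth monotone Toeplitz symbols have regular eigenvalue expansions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera, Böttcher, Grudsky and Maximenko showed that the eigenvalues of the Toeplitz matrices generated by $(2\sin(x/2))^4$ have a regular asymptotic expansion of order 3 but not of order 4. We characterize all smooth even symbols, strictly increasing on $[0,\pi]$, that have regular expansions of every order. For symbols without flat points, in particular analytic ones, we find the exact order at which the expansion fails. We also determine the width of the range of erratic indices up to an additive constant. As a special case we prove those authors' conjecture on $(2\sin(x/2))^{2m}$.

## 1. Introduction and results

Let $\mathcal G$ be the class of real, even, $2\pi$-periodic $C^\infty$ functions that are strictly increasing on $[0,\pi]$. For $g\in\mathcal G$, let $\lambda_{n,1}\le\dots\le\lambda_{n,n}$ be the eigenvalues of $T_n(g)=(\hat g(j-k))_{j,k=1}^n$. Throughout,
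$$N=n+1,\qquad u=u_{n,j}=j\pi/N.$$
We say that $g$ has a *regular expansion of order $p$* if there are continuous functions $f_0,\dots,f_p$ on $[0,\pi]$ with
$$\lambda_{n,j}=\sum_{k=0}^p f_k(u_{n,j})N^{-k}+O(N^{-p-1})\quad\text{uniformly in }1\le j\le n.\tag{1}$$

Put
$$\sigma(x)=|g'(x)|+|g''(x)|,\qquad Z=\{x\in\mathbb R:\sigma(x)=0\}.$$
Points of $Z$ are called *degenerate*. The *order* of $x_0\in Z$ is the least $q\ge3$ with $g^{(q)}(x_0)\ne0$. If there is no such $q$, then $x_0$ is *flat*. A finite order is even at $0$ and $\pi$, and odd in $(0,\pi)$. The symbol is *simple-loop* if $Z=\emptyset$.

### Previous results

Write $g_m(x)=(2\sin(x/2))^{2m}$.

- Simple-loop symbols have regular expansions of every order; see [2–5].
- Ekström, Garoni and Serra-Capizzano [6] conjectured that monotonicity suffices. In the form stated in [1, §8], the conjecture concerns all of $\mathcal G$.
- Barrera, Böttcher, Grudsky and Maximenko [1] disproved this with $g_2$. Its expansion holds for $p=3$, fails for $p=4$, and holds for every $p$ when $j\ge\frac p2\log(n+2)$. They conjectured [1, Conjecture 8.4] that for $g_m$, $m\ge3$, the expansion holds for $p\le 2m-1$, and that for $p=2m$ it fails but holds when $j\ge\log^2(n+2)$.
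- Exact equations and second-order formulas for $g_3$ are given in [7]. Rambour [8] obtained second-order expansions on compact intervals where $g'\neq0$. Wszoła [9] obtained two-term formulas for the non-smooth symbols $|2\sin(x/2)|^\alpha$, $0<\alpha<2$.

To my knowledge, the conjecture of [1] has remained open, and no general criterion for (1) was known.

### New results

**Theorem 1.** *A symbol $g\in\mathcal G$ has regular expansions of every order if and only if, for every $k\ge3$ and $\varepsilon\in(0,1)$, there is a constant $C_{k,\varepsilon}$ such that*
$$|g^{(k)}(x)|\le C_{k,\varepsilon}\bigl(|g'(x)|+|g''(x)|\bigr)^{1-\varepsilon}\qquad(x\in\mathbb R).\tag{$*$}$$

Condition $(*)$ forces every degenerate point to be flat. So for analytic symbols it is equivalent to the simple-loop condition. For smooth symbols it is strictly weaker. For example, $g(x)=\exp(-1/\sin^2(x/2))$ is degenerate only on $2\pi\mathbb Z$, and near $0$ it satisfies $|g^{(k)}|\le C_{k,\varepsilon}g^{1-\varepsilon}$ and $|g'|\ge g$.

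**Theorem 2.** *Let $g\in\mathcal G$.*

*(a) If $g$ has a degenerate point of finite order $q$, then it has no regular expansion of order $q$, even with remainder $o(N^{-q})$.*

*(b) Suppose $g$ has no flat points. Let $q_*$ be the least order of a degenerate point, with $q_*=\infty$ if there is none. Then $g$ has a regular expansion of order $p$ if and only if $p<q_*$.*

To locate the failure, define, for $s\notin Z$,
$$b_s(x)=\frac{g(x)-g(s)}{2\cos s-2\cos x},\qquad \eta(s)=-2\sum_{l\ge1}\widehat{\log b_s}(l)\sin ls,$$
and put
$$d_0=g,\qquad d_k=\frac1{k!}(g'\eta^k)^{(k-1)},\qquad R^p_{n,j}=\lambda_{n,j}-\sum_{k=0}^p d_k(u_{n,j})N^{-k}.\tag{2}$$
At a degenerate point of finite order, the $d_k$ will be shown to have one-sided limits. Either limit may be used as the value there.

**Theorem 3.** *Let $x_0\in[0,\pi]$ be a degenerate point of $g\in\mathcal G$ of finite order $q$, and let $p\ge0$. Put*
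$$\Delta=\Bigl|j-\frac{Nx_0}{\pi}\Bigr|,\qquad \gamma=\begin{cases}\sin(2\pi/q),&q\text{ even},\\ \sin(\pi/q),&q\text{ odd}.\end{cases}$$
*There are a neighbourhood $U$ of $x_0$ and constants $c,C,\Delta_0>0$ such that, for large $n$ and $u_{n,j}\in U$,*
$$|R^p_{n,j}|\le CN^{-q}(1+\Delta)^{q-1}e^{-\pi\gamma\Delta}+CN^{-p-1},\tag{3}$$
$$\max_{|j'-j|\le1}|R^p_{n,j'}|\ge cN^{-q}\Delta^{q-1}e^{-\pi\gamma\Delta}-CN^{-p-1}\quad\text{if }\Delta\ge\Delta_0.\tag{4}$$
*For $p\ge q$ and a real sequence $(D_n)$, the bound $R^p_{n,j}=O(N^{-p-1})$ holds uniformly on $\{u_{n,j}\in U,\ \Delta\ge D_n\}$ if and only if $D_n\ge D_n^*-O(1)$, where*
$$D_n^*=\frac{(p+1-q)\log N+(q-1)\log\log N}{\pi\gamma}.$$

**Corollary 4.** *Conjecture 8.4 of [1] is true. More precisely, let $m\ge2$ and use either denominator, $n+1$ or $n+2$. Then $g_m$ has a regular expansion of order $p$ if and only if $p\le2m-1$. For $p\ge2m$, the expansion holds uniformly for $j\ge D_n$ if and only if*
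$$D_n\ge\frac{(p+1-2m)\log n+(2m-1)\log\log n}{\pi\sin(\pi/m)}-O(1).$$

For $g_2$ and $p=4$, this replaces the threshold $2\log(n+2)$ of [1] by the optimal $\pi^{-1}(\log n+3\log\log n)$.

**Conventions.** The index $n$ is always large, and $c,C$ are positive constants that may change from line to line. We write $O(N^{-\infty})$ for a quantity that is $O(N^{-k})$ for every $k$, uniformly in the other variables.

The *reflection* $g(x)\mapsto-g(\pi-x)$ preserves $\mathcal G$. It replaces $\lambda_{n,j}$ by $-\lambda_{n,N-j}$ and $\eta(s)$ by $-\eta(\pi-s)$. All three theorems are invariant under it.

## 2. The phase equation

The functions $b_s$ and $\eta$ come from the simple-loop method [2, 4]. Predictor polynomials were used to derive an eigenvalue equation by Rambour [8]. We need a version that also identifies the index $j$.

By Whitney's theorem [10], a smooth even function is a smooth function of $x^2$. Hence $g(x)=G(-2\cos x)$ with $G\in C^\infty(\mathbb R)$. As a divided difference of $G$, the function $b_s(x)$ is smooth in $(x,s)$, and it is even and periodic in each variable. It is positive for all $x$ exactly when $s\notin Z$. Thus $\eta$ is smooth, odd and periodic on $\mathbb R\setminus Z$.

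For $s\notin Z$ put
$$H_s(z)=\exp\Bigl(-\sum_{l\ge1}\widehat{\log b_s}(l)z^l\Bigr).$$
Then $b_s=\mathrm{const}\cdot|H_s|^{-2}$ on the unit circle, and $\eta(s)=2\arg H_s(e^{is})$. Arguments of zero-free functions with value $1$ at the origin are always taken continuous on the closed disc and zero at the origin.

For an even continuous weight $b>0$, let $F[b]$ be the unique polynomial of degree at most $N$ that has value $1$ at $0$ and is orthogonal to $z,\dots,z^N$ in $L^2(b\,dx)$, where $z=e^{ix}$. This is the reversed monic orthogonal polynomial. It has real coefficients and no zeros in $|z|\le1$ [11, Theorem 11.4.1]. Define
$$\rho_n(s)=2\arg\bigl(F[b_s]/H_s\bigr)(e^{is}).$$
Since $g(0)<\lambda_{n,j}<g(\pi)$, we can write $\lambda_{n,j}=g(s_{n,j})$ with $s_{n,j}\in(0,\pi)$.

**Lemma 5.** *For $s\in[0,\pi]\setminus Z$ and $1\le j\le n$,*
$$\operatorname{sgn}(s_{n,j}-s)=\operatorname{sgn}\bigl(j\pi-Ns+\eta(s)+\rho_n(s)\bigr).$$

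*Proof.* Let $F=F[b_s]$ and $F^*(z)=z^NF(1/z)$. The quotient $F^*/F$ is a Blaschke product of degree $N$. Its argument $\theta(y)=Ny-2\arg F(e^{iy})$ therefore increases strictly from $0$ to $N\pi$ on $[0,\pi]$. Define $y_1<\dots<y_n$ by $\theta(y_j)=j\pi$. Then
$$F^*(z)-(-1)^jF(z)=z(2\cos y_j-z-z^{-1})X_j(z)$$
for a nonzero polynomial $X_j$ of degree at most $n-1$.

Both $F$ and $F^*$ are orthogonal to $z,\dots,z^n$. So the coefficient vector of $X_j$ lies in the kernel of $T_n((2\cos y_j-2\cos x)b_s)$. Consequently the matrix
$$T_n(b_s)^{-1/2}\bigl(T_n(g)-g(s)I\bigr)T_n(b_s)^{-1/2}$$
has the eigenvalues $2\cos s-2\cos y_j$, in increasing order. By Sylvester's law of inertia, $\lambda_{n,j}-g(s)$ has the sign of $y_j-s$. This is the sign of $j\pi-\theta(s)$. ∎

**Lemma 6.** *Fix $A>0$. The weights below may depend on $N$.*

*(a) If $N^{-A}\le b\le N^A$ and $\tilde b/b=1+O(N^{-\infty})$, then $F[b]-F[\tilde b]=O(N^{-\infty})$ on the closed disc.*

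*(b) If $N^{-A}\le b_s\le N^A$ and $\|\log b_s\|_{C^k}\le C_{k,\varepsilon}N^\varepsilon$ for all $k$ and all $\varepsilon>0$, then $\rho_n(s)=O(N^{-\infty})$.*

*Proof.* (a) The difference $E=F[b]-F[\tilde b]$ lies in the span of $z,\dots,z^N$. By orthogonality,
$$\|E\|_{L^2(b)}^2=\int F[\tilde b]\,\overline E\,(\tilde b-b)\,dx.$$
Also $\|F[\tilde b]\|_{L^2(\tilde b)}\le\|1\|_{L^2(\tilde b)}$. Cauchy–Schwarz gives $\|E\|_{L^2(b)}=O(N^{-\infty})$. Passing to the supremum norm costs a factor $O(N^{(A+1)/2})$.

(b) We have $|H_s|^{\pm1}\le N^A$ on the disc, and $\|H_s\|_{C^k}\le C_kN^{A+1}$ on the circle for every $k$. So the Taylor polynomial $Q$ of $H_s$ of degree $N$ satisfies $Q/H_s=1+O(N^{-\infty})$ on the disc. The function $Q|Q|^{-2}=1/\overline Q$ has no positive frequencies, so $F[|Q|^{-2}]=Q$. Now apply (a). ∎

**Lemma 7.** *Let $I=[u-N^{-1/2},u+N^{-1/2}]$. Let $\eta$ be any smooth real function on $I$ with $|\eta|,|\eta'|\le\frac12\sqrt N$, and define $d_k$ from it by (2). If $s\in I$ and $Ns=Nu+\eta(s)+\rho$, then*
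$$g(s)-\sum_{k=0}^pd_k(u)N^{-k}=\vartheta\,g'(\xi)\frac{\rho}N+O(MN^{-p-1}),$$
*where $\frac12\le\vartheta\le2$, $|\xi-s|\le2|\rho|/N$, and $M=\|g'\|_{C^p(I)}(1+\|\eta\|_{C^{p+1}(I)})^{C_p}$.*

*Proof.* For $0\le h\le1/N$, the map $x\mapsto u+h\eta(x)$ is a contraction of $I$. Its fixed point $x(h)$ satisfies $x'=\eta(x)/(1-h\eta'(x))$. Hence $\partial_h^{p+1}g(x(h))=O(M)$. By Lagrange's inversion formula, the Taylor coefficients of $g(x(h))$ at $h=0$ are the $d_k(u)$.

Subtracting the equations for $s$ and $x(1/N)$ gives $s-x(1/N)=\vartheta\rho/N$ with $\frac12\le\vartheta\le2$. The mean value theorem completes the proof. ∎

Suppose $u_{n,j}$ stays in a compact subset of $[0,\pi]\setminus Z$. On $I$, the function $\eta$ and its derivatives are bounded, and $\rho_n=O(N^{-\infty})$. Lemma 5, applied at those endpoints of $I$ that lie in $[0,\pi]$, shows that $s_{n,j}\in I$. Lemma 5 at $s=s_{n,j}$ and Lemma 7 then give
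$$R^p_{n,j}=O(N^{-p-1})\quad\text{on compact subsets of }[0,\pi]\setminus Z.\tag{5}$$

This implies *uniqueness*, as in [1, §4]: if (1) holds, even with remainder $o(N^{-p})$, then $f_k=d_k$ on $[0,\pi]\setminus Z$ for $k\le p$. Indeed, subtract the two expansions, let $u_{n,j}$ tend to a given point, and use induction on $k$.

## 3. The phase near a degenerate point of finite order

Let $x_0\in[0,\pi)$ have finite order $q$. Put $\omega_k=e^{2\pi ik/q}$ for $1\le k<q/2$. The least imaginary part of these numbers is $\gamma$. Write the last of them as $\chi+i\gamma$. Then $\chi=0$ if $q=4$, and $0<|\chi|<1$ otherwise.

**Proposition 8.** *There are $\delta_0,Y>0$ such that the following hold, with $s=x_0+\delta$ and $y=N\delta$.*

*(a) The function $\eta$ extends smoothly from $(x_0,x_0+\delta_0]$ to $[x_0,x_0+\delta_0]$.*

*(b) If $Y/N\le\delta\le\delta_0$, then $\rho_n(s)=O(e^{-\gamma y})+O(N^{-\infty})$.*

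*(c) There is a constant $\Gamma\ne0$, real if $q=4$, such that for $s=s_{n,j}$ and $Y\le y\le N^{1/4}$,*
$$\rho_n(s)=(-1)^je^{-\gamma y}\Bigl[\operatorname{Re}\bigl(\Gamma e^{i(Nx_0+\chi y)}\bigr)+O(e^{-cy}+N^{-1/2})\Bigr]+O(N^{-\infty}).$$

*Proof.* **Step 1: factorization.** Put $t_0=-2\cos x_0$. Let $\ell=q/2$ if $x_0=0$, and $\ell=q$ otherwise. Near $t_0$ we have $G(t)-G(t_0)=\psi(t)^\ell$, where $\psi$ is smooth and real, $\psi(t_0)=0$ and $\psi'(t_0)>0$.

We use the following case of Malgrange's preparation theorem [12, Theorem 7.5.5]. If a smooth complex function $f(t,\tau)$ of two real variables has $f=0$ and $\partial_tf\ne0$ at a point, then near that point it equals $t-T(\tau)$ times a smooth nonvanishing function, with $T$ smooth and complex-valued.

Apply this to $\psi(t)-\omega\psi(\tau)$ for each $\omega\neq1$ with $\omega^\ell=1$. Differentiating the factorization gives
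$$T_\omega(\tau)=t_0+\omega(\tau-t_0)+O((\tau-t_0)^2).$$
We choose $T_{\bar\omega}=\overline{T_\omega}$; for $\omega=-1$ the implicit function theorem gives a real choice. Then
$$\frac{G(t)-G(\tau)}{t-\tau}=G_1(t,\tau)\prod_{\omega}(t-T_\omega(\tau)).$$
Here $G_1$ is smooth and nonvanishing for $t\in[-2,2]$ and $\tau$ near $t_0$. Near $t=t_0$ this follows by factoring $\psi(t)^\ell-\psi(\tau)^\ell$. Elsewhere $G_1$ is a quotient of nonvanishing smooth functions.

Set $\tau=-2\cos s$ and solve $-2\cos\zeta=T_\omega(\tau)$ with $\operatorname{Im}\zeta>0$.

- If $x_0=0$, then $\omega=\omega_k^2$ for a unique $k$. The equation reads $4\sin^2(\zeta/2)=\omega_k^2\delta^2(1+O(\delta))$, with a smooth last factor. It has a smooth solution $\zeta_k=\omega_k\delta+O(\delta^2)$.
- If $x_0>0$, the cosine is locally invertible. For $\omega=\omega_k$ we get $\zeta_k=x_0+\omega_k\delta+O(\delta^2)$. For $\omega=\bar\omega_k$ we take $-\bar\zeta_k$.

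List the resulting numbers $e^{i\zeta}$ as $a_1,\dots,a_r$, where $r=\ell-1$. They are smooth in $\delta\in[0,\delta_0]$, and the list is closed under conjugation. For small $\delta_0$,
$$1-|a_k|\ge c\delta,\qquad |a_k-a_l|\ge c\delta\quad(k\ne l).\tag{6}$$

For $a=e^{i\zeta}$ and $z=e^{ix}$ we have $2\cos\zeta-2\cos x=a^{-1}(1-az)(1-a/z)$. Therefore
$$b_s(x)=|P(e^{ix})|^2w_s(x),\qquad P(z)=\prod_{k=1}^r(1-a_kz),$$
where $w_s(x)$ is even in $x$, jointly smooth, and positive, including at $\delta=0$.

Build $W_s$ from $w_s$ as $H_s$ was built from $b_s$. Then $H_s=W_s/P$, so
$$\eta(s)=2\arg W_s(e^{is})-2\sum_k\arg(1-a_ke^{is}).$$
By (6), each $1-a_ke^{is}$ has at most a simple zero at $\delta=0$. Its argument is therefore smooth on $[0,\delta_0]$. This proves (a).

**Step 2: an explicit predictor polynomial.** Assume $\delta\ge Y/N$ with $Y\geq1$. Let $Q$ be the Taylor polynomial of $W_s$ of degree $\lfloor\sqrt N\rfloor$, and put $V=Q/P$. On the closed disc, $V/H_s=1+O(N^{-\infty})$. Since $cN^{-2r}\le b_s\le C$, Lemma 6(a) gives
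$$F[b_s]=F[|V|^{-2}]+O(N^{-\infty}).\tag{7}$$

Consider
$$\tilde F(z)=V(z)A(z)+z^NV(1/z)B(1/z),$$
where
$$A(z)=1+\sum_l\frac{\delta\alpha_l}{z-a_l},\qquad B(z)=\sum_l\frac{\delta\beta_l}{z-a_l}.$$
On the circle,
$$\tilde F|V|^{-2}=\frac{A(z)}{V(1/z)}+z^N\frac{B(1/z)}{V(z)}.$$
The first term has only frequencies $\le0$, and the second only frequencies $\ge N+1$. So $\tilde F$ is orthogonal to $z,\dots,z^N$ for the weight $|V|^{-2}$.

The function $\tilde F$ is $O(z^N)$ at infinity. Its only possible finite poles are simple poles at $a_k$ and $1/a_k$. Computing the residues of $\tilde F(z)$ and $z^N\tilde F(1/z)$ at $a_k$ shows that these poles cancel exactly when
$$\alpha_k=-e_kB(1/a_k),\qquad\beta_k=-e_kA(1/a_k),\tag{8}$$
where
$$e_k=a_k^{N+r}\,\frac{Q(1/a_k)}{Q(a_k)}\cdot\frac{\prod_l(1-a_ka_l)}{\delta\prod_{l\ne k}(a_k-a_l)}.\tag{9}$$

The last fraction in (9) is smooth and nonzero at $\delta=0$. Indeed, by (6) each factor has at most a simple zero there. By conjugation symmetry, the numerator and the denominator have equally many vanishing factors.

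Next, $|Q(a_k)|\ge c$, and $|Q(z)|+|Q'(z)|\le C|z|^{\sqrt N}$ for $|z|\ge1$. If $\delta\ge N^{-1/2}$, it follows that
$$|e_k|\le C|a_k|^{N-\sqrt N}=O(N^{-\infty}).$$
If $\delta\le N^{-1/2}$, it follows that
$$e_k=(c_k+O(\delta))a_k^N=O(e^{-\gamma y}),\tag{10}$$
with constants $c_k\ne0$. Thus $\epsilon:=\max_k|e_k|$ is small when $Y$ and $N$ are large.

By (6), $\delta/|z-a_l|\le C$ for $|z|\ge1$. So the linear system (8) is a small perturbation of the identity. Its solution satisfies
$$\alpha_k=O(\epsilon^2),\qquad\beta_k=-e_k+O(\epsilon^2).$$
With this choice, $\tilde F$ is a polynomial of degree at most $N$, and $\tilde F(0)=A(0)=1+O(\epsilon^2)$. Hence $F[|V|^{-2}]=\tilde F/\tilde F(0)$.

Moreover, $\tilde F/V=1+O(\epsilon)$ on the circle, and so on the disc by the maximum principle. The argument defining $\rho_n$ is therefore the principal one. Using (7) and $V(e^{-is})/V(e^{is})=e^{-i\eta(s)}+O(N^{-\infty})$, we obtain
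$$\rho_n(s)=-2\operatorname{Im}\Bigl(e^{i(Ns-\eta(s))}\sum_k\frac{\delta e_k}{e^{-is}-a_k}\Bigr)+O(\epsilon^2)+O(N^{-\infty}).\tag{11}$$
This proves (b).

**Step 3: the leading term.** At $s=s_{n,j}$, Lemma 5 gives $e^{i(Ns-\eta(s))}=(-1)^je^{i\rho_n(s)}$. The set of pairs $(a_k,e_k)$ is closed under conjugation, so (11) becomes
$$\rho_n(s)=-2(-1)^j\sum_ke_k\frac{\delta\sin s}{(e^{is}-a_k)(e^{-is}-a_k)}+O(\epsilon^2)+O(N^{-\infty}).$$
Each fraction here is smooth and nonzero at $\delta=0$. Its numerator and denominator both have a double zero if $x_0=0$, and both have a simple zero otherwise. By (10), the $k$th summand is therefore $(c_k'+O(\delta))a_k^N$ with $c'_k\neq0$.

For $y\le N^{1/4}$, the slowest decay comes from a root $a$ with
$$a^N=e^{i(Nx_0+\chi y)-\gamma y}\bigl(1+O(N^{-1/2})\bigr)$$
and from its conjugate. These two roots coincide only if $q=4$, and then the coefficient is real. All other roots contribute $O(e^{-(\gamma+c)y})$. This proves (c). ∎

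## 4. Proofs of Theorems 2 and 3 and Corollary 4

**Proof of Theorem 3.** By Proposition 8 and its reflection, $|\eta(s)+\rho_n(s)|\le C_0$ for $s\in[0,\pi]$ with $Y/N\le|s-x_0|\le\delta_0$. Let $U=(x_0-\delta_0/2,x_0+\delta_0/2)$ and $u\in U$.

On each side of $u$, choose a point $s$ with
$$|s-x_0|\ge Y/N,\qquad C_0+1\le N|s-u|\le C_0+1+2Y.$$
Applying Lemma 5 at those of the two points that lie in $[0,\pi]$ gives
$$s_{n,j}=u+O(1/N).\tag{12}$$
Proposition 8(a) and (2) also give
$$d_k(u)=O\bigl(|u-x_0|^{\max(q-k,0)}\bigr)\qquad(k\ge1).\tag{13}$$

Fix a large $\Delta_0$. If $\Delta\le\Delta_0$, then $\lambda_{n,j}-g(x_0)$, $g(u)-g(x_0)$ and each $d_k(u)N^{-k}$ with $k\geq1$ are $O(N^{-q})$. This gives (3) in that range.

Now let $\Delta\ge\Delta_0$. By reflection we may assume $u>x_0$. Put
$$y_j=N(s_{n,j}-x_0)=\pi\Delta+\eta(s_{n,j})+\rho_n(s_{n,j})=\pi\Delta+O(1).$$
Apply Lemma 7 to a smooth extension of $\eta|_{(x_0,x_0+\delta_0]}$. It gives
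$$R^p_{n,j}=\vartheta_{n,j}\,N^{-q}\Delta^{q-1}\rho_n(s_{n,j})+O(N^{-p-1}),\qquad c\le\vartheta_{n,j}\le C.\tag{14}$$
Proposition 8(b) now yields (3).

Inequality (4) is trivial for $\Delta>N^{1/5}$, since its right side is then negative. For $\Delta_0\le\Delta\le N^{1/5}$, Proposition 8(c) applies to both $j$ and $j+1$, and
$$y_{j+1}-y_j=\pi+O(N^{-1}+e^{-\pi\gamma\Delta}).$$
If $q=4$, the real part in Proposition 8(c) is the nonzero constant $\Gamma$. Otherwise $\chi\notin\mathbb Z$, so
$$\min_{\varphi\in\mathbb R}\max\bigl(|\cos\varphi|,|\cos(\varphi+\pi\chi)|\bigr)>0.$$
In both cases, if $\Delta_0$ is large, then $|\rho_n|\ge ce^{-\pi\gamma\Delta}-O(N^{-\infty})$ at one of $s_{n,j}$ and $s_{n,j+1}$. With (14) this proves (4).

Finally let $p\ge q$. The function $N^{p+1-q}\Delta^{q-1}e^{-\pi\gamma\Delta}$ is decreasing for large $\Delta$. At $\Delta=D_n^*-t$ it equals
$$\Bigl(\frac{D_n^*-t}{\log N}\Bigr)^{q-1}e^{\pi\gamma t}.$$
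So (3) shows that $D_n\ge D_n^*-O(1)$ is sufficient.

If instead $D_n^*-D_n\to\infty$ along a subsequence, put $t=\min(D_n^*-D_n,D_n^*/2)$. Apply (4) to an index with $\Delta\in[D_n^*-t+1,D_n^*-t+2]$. It shows that $N^{p+1}|R^p_{n,j}|$ is unbounded on $\{u_{n,j}\in U,\ \Delta\ge D_n\}$. ∎

**Proof of Theorem 2.** (a) By uniqueness, the coefficients of such an expansion would equal $d_k$ off $Z$. Take $p=q$ and $\Delta\in[\Delta_0+2,\Delta_0+3]$ in (4). For every large $n$ this gives a remainder of size at least $cN^{-q}$ at a grid point outside $Z$, a contradiction.

(b) An expansion of order $p\ge q_*$ would truncate to one of order $q_*$, which is excluded by (a).

Let $p<q_*$. Degenerate points of finite order are isolated, so $Z\cap[0,\pi]$ is finite. By (13), the functions $d_0,\dots,d_p$ extend continuously to $[0,\pi]$. Now (3) and (5) give (1). ∎

**Proof of Corollary 4.** The only degenerate point of $g_m$ in $[0,\pi]$ is $0$, and its order is $2m$. For the denominator $n+1$, apply Theorems 2 and 3 together with (5).

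To change the denominator we argue as in [1, §3]. By Proposition 8(a), all $d_k$ are smooth on $[0,\pi]$. Put $h=1/(n+2)$ and $\tilde u=j\pi h$, so that $u=\tilde u/(1-h)$ and $1/N=h/(1-h)$. Taylor's formula in $h$ gives smooth functions $\tilde d_k$ with
$$\sum_{k\le p}d_k(u)N^{-k}=\sum_{k\le p}\tilde d_k(\tilde u)h^k+O(h^{p+1})$$
uniformly in $j$. So the two remainders differ by $O(N^{-p-1})$. The uniqueness argument applies equally to the $\tilde d_k$, and all assertions transfer. ∎

## 5. Proof of Theorem 1: sufficiency

Assume $(*)$, and scale $g$ so that $\sigma\le1$. Then $(*)$ also holds for $k=1,2$. Since $|\sigma'|\le C_\varepsilon\sigma^{1-\varepsilon}$ almost everywhere,
$$\sigma^\varepsilon\text{ is Lipschitz for every }\varepsilon\in(0,1).\tag{15}$$
In this section constants may depend on $\varepsilon$.

**Step 1: a lower bound for $g'$.** We claim that
$$g'(x)\ge c\,\sigma(x)^{1+\varepsilon}\sin x\qquad(0\le x\le\pi).\tag{16}$$
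This is clear if $g'(x)\ge\sigma(x)/2$. Otherwise $|g''(x)|>\sigma(x)/2$. By (15) and $(*)$ for $k=3$, we then have $|g''|\ge\sigma(x)/4$ within distance $\varrho=c\sigma(x)^\varepsilon\le1$ of $x$.

Move from $x$ by $\varrho\sin x$ in the direction in which $g'$ decreases. We remain in $[0,\pi]$, where $g'\ge0$. Hence $g'(x)\ge\frac14\sigma(x)\varrho\sin x$, which is (16).

**Step 2: bounds for $b_s$.** Let $x,s\in[0,\pi]$ with $s\notin Z$. Let $M\ge\sigma(s)$ be the maximum of $\sigma$ on the interval between $x$ and $s$. Put $\varrho=cM^\varepsilon$ with $c$ small.

For $x\ne s$, the number $2b_s(x)$ is the average of $g'(y)/\sin y$ over this interval with respect to $\sin y\,dy$. By (15), $\sigma\ge M/2$ on a subinterval of relative length at least $\varrho/\pi$. Since the sine is concave, this subinterval carries a fraction at least $c\varrho^2$ of the measure. Thus (16) gives
$$b_s(x)\ge cM^{1+3\varepsilon}.$$
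By continuity this also holds for $x=s$.

Let $B_\varrho$ be the disc of radius $\varrho$ about $(x,s)$. By (15) and $(*)$, the function
$$g(x')-g(s')=4\sin\frac{x'-s'}2\,\sin\frac{x'+s'}2\;b_{s'}(x')$$
and each of its derivatives are $O(M^{1-\varepsilon})$ on $B_\varrho$. If $S$ is either sine factor and $f$ is smooth, then
$$\|f\|_{C^k(B_{\varrho/2})}\le C_k\varrho^{-k-1}\|Sf\|_{C^{k+1}(B_\varrho)}.$$
At distance at least $\varrho/4$ from the zero lines of $S$, this is the Leibniz rule. Closer to a zero line, use $h(y)/y=\int_0^1h'(ty)\,dt$, valid when $h(0)=0$, in the normal coordinate $y$.

Apply this inequality twice. Since $\varepsilon$ is arbitrary, every derivative of $b_s(x)$ is $O(M^{1-\varepsilon})$ for every $\varepsilon$. Together with the lower bound, this gives
$$b_s(x)\ge c\sigma(s)^2,\qquad|\partial^\alpha_{x,s}\log b_s(x)|\le C_{\alpha,\varepsilon}\sigma(s)^{-\varepsilon}\tag{17}$$
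for every multi-index $\alpha$ and every $\varepsilon>0$. By symmetry these bounds hold for all real $x$ and all $s\notin Z$. Hence
$$|\eta^{(k)}|\le C_{k,\varepsilon}\sigma^{-\varepsilon}\quad(k\ge0),\qquad|d_k|\le C_k\sigma^{1/2}\quad(k\ge1).\tag{18}$$
In particular, each $d_k$ with $k\ge1$ extends continuously by zero on $Z$.

**Step 3: the remainder.** Fix $p$ and put $\tau=N^{-2p-2}$. By (15) with $\varepsilon=1/(8p+8)$, whenever $|x-x'|\le N^{-1/2}$ we have
$$\sigma(x)\ge\tau\ \Rightarrow\ \tfrac12\le\frac{\sigma(x')}{\sigma(x)}\le2,\qquad\quad \sigma(x)\le\tau\ \Rightarrow\ \sigma(x')\le2\tau.$$
Where $\sigma\ge\tau/2$, the bounds (17), (18) and Lemma 6(b) give $\eta,\eta'=o(\sqrt N)$ and $\rho_n=O(N^{-\infty})$.

Suppose $\sigma(u)\ge\tau$. Lemma 5 gives $|s_{n,j}-u|\le N^{-1/2}$. The quantity $M$ in Lemma 7 is bounded, by $(*)$ and (18). Thus $R^p_{n,j}=O(N^{-p-1})$.

Suppose $\sigma(u)<\tau$. Let $[x_-,x_+]$ be the closure of the component of $\{\sigma<\tau\}\cap[0,\pi]$ that contains $u$. If $s=x_++N^{-1/2}\le\pi$, then $\sigma(x_+)=\tau$ and $\sigma(s)\ge\tau/2$, so Lemma 5 gives $s_{n,j}<s$. If $s>\pi$, that inequality is trivial. Likewise $s_{n,j}>x_--N^{-1/2}$.

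Therefore $|g'|\le2\tau$ between $u$ and $s_{n,j}$, and $\lambda_{n,j}-g(u)=O(\tau)$. Also $d_k(u)=O(\tau^{1/2})$ for $k\ge1$. Again $R^p_{n,j}=O(N^{-p-1})$. ∎

## 6. Proof of Theorem 1: necessity

Suppose that $g$ has regular expansions of every order and that $(*)$ fails. Then $Z\ne\emptyset$, and by Theorem 2(a) all points of $Z$ are flat. We will find scales on which $g$ resembles a pure power. On those scales $\eta$ develops a jump, which is incompatible with the boundedness of the $d_k$.

For $s\in(0,\pi)$ and $x\in[0,\pi]$, put
$$K(s,x)=\frac{\sin s}{\cos s-\cos x}=\frac12\Bigl(\cot\frac{x-s}2-\cot\frac{x+s}2\Bigr).$$
Then $|K|\le C/|x-s|$ and $|\partial_sK|\le C/|x-s|^2$. The classical identity $\mathrm{PV}\int_0^\pi K(s,x)\cos lx\,dx=-\pi\sin ls$, $l\ge0$, gives
$$\eta(s)=\frac1\pi\,\mathrm{PV}\!\int_0^\pi K(s,x)\log\frac{b_s(x)}{\kappa}\,dx\tag{19}$$
for $s\notin Z$ and any constant $\kappa>0$.

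**Step 1: a consequence of the expansions.** Let $s\in(0,\pi)\setminus Z$. We have $g'\ge g'(s)/2$ within distance $cg'(s)$ of $s$. By monotonicity, $|g(x)-g(s)|\ge cg'(s)^2|x-s|$ for $x\in[0,\pi]$, and hence
$$cg'(s)^2\le b_s\le C.\tag{20}$$
Take $\kappa=b_s(s)$ in (19). The logarithm is bounded both by $C|x-s|/g'(s)^2$ and by $C(1+|\log g'(s)|)$. Splitting the integral at $|x-s|=g'(s)^2$ gives
$$|\eta(s)|\le C\bigl(1+|\log g'(s)|\bigr)^2.\tag{21}$$

For $k\ge2$, define $\phi_k=g'\eta^k$ off $Z$ and $\phi_k=0$ on $Z$. By (21), $|\phi_k|\le C_k|g'|^{1/2}$. So $\phi_k$ is continuous and vanishes to infinite order at each point of $Z$.

By uniqueness, $\phi_k^{(k-1)}=k!\,d_k$ is bounded on $\mathbb R\setminus Z$. On each component of this set, the lower derivatives of $\phi_k$ therefore extend continuously to the endpoints. They vanish there, because $\phi_k$ vanishes to infinite order.

Integrating by parts on each component and summing shows that the distributional derivative $\phi_k^{(k-1)}$ is bounded on $\mathbb R$. Hence
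$$\Bigl|\sum_{l=0}^{k-1}(-1)^l\binom{k-1}l\phi_k(x+l\delta)\Bigr|\le C_k\delta^{k-1}\qquad(x\in\mathbb R,\ \delta>0).\tag{22}$$

**Step 2: selecting a scale.** Since $(*)$ fails and $Z$ consists of flat points, there are $k_0\ge3$, $\varepsilon_0\in(0,1)$ and points $x_i$ with
$$0<\sigma_i:=\sigma(x_i)\to0,\qquad|g^{(k_0)}(x_i)|\ge\sigma_i^{1-\varepsilon_0}.$$
By symmetry and reflection we may assume $x_i\in[0,\pi/2]$. Pass to a subsequence along which all the limits
$$\nu_0=\lim\frac{\log x_i}{\log\sigma_i},\qquad\nu_k=\lim\frac{\log|g^{(k)}(x_i)|}{\log\sigma_i}\quad(k\ge1)$$
exist in $[0,\infty]$. Then $\nu_1,\nu_2\ge1$ and $\nu_{k_0}\le1-\varepsilon_0$.

Choose $\theta\in(0,\varepsilon_0/k_0)$ so that $\theta\ne\nu_0$ and the finite numbers among $\nu_k+k\theta$, $k\ge1$, are distinct. This excludes only countably many values. These numbers tend to infinity, so they have a unique minimum, at an index $q$. Since $\nu_{k_0}+k_0\theta<1$, we have $q\ge3$. Put
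$$\delta=\sigma_i^\theta,\qquad\mu=\frac{g^{(q)}(x_i)\delta^q}{q!},\qquad h_i(w)=\frac{g(x_i+\delta w)-g(x_i)}\mu.$$
There is an integer $A>q$ with $|\mu|\ge\delta^A$ for large $i$. By Taylor's formula and the choice of $q$, there is $\varepsilon_1>0$ such that
$$\partial_w^l\bigl(h_i(w)-w^q\bigr)=O\bigl(\delta^{\varepsilon_1}(1+|w|)^{A+1}\bigr),\qquad l=0,1,2.\tag{23}$$

There are two cases.

- *Endpoint case, $\nu_0>\theta$.* Here $x_i/\delta$ is bounded by a positive power of $\delta$. Replace $x_i$ by $0$, keeping $\delta$ and $\mu$. Estimate (23) persists with a smaller $\varepsilon_1$. Since $g$ is even, $q$ is even.
- *Interior case, $\nu_0<\theta$.* Here $\delta/x_i$ is bounded by a positive power of $\delta$. Since $g$ is monotone on $[0,\pi]$, $q$ is odd.

In both cases $\mu>0$. Choose $L=\delta^{-\varepsilon_2}$ with $\varepsilon_2>0$ so small that $\|h_i-w^q\|_{C^2[-L,L]}\to0$ and, in the interior case, $\delta L/x_i\to0$.

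**Step 3: the jump.** Put $E_i=\eta(x_i+\delta)$. By (21), $E_i=O(\log^2(1/\delta))$. We claim that there is $J>0$ such that, for each fixed $v\ne0$,
$$\eta(x_i+\delta v)=\begin{cases}E_i+o(1),&v>0,\\E_i-2J+o(1),&v<0.\end{cases}\tag{24}$$

Write $s=x_i+\delta v$ and $x=x_i+\delta w\in[0,\pi]$, taking $v>0$ in the endpoint case. Set $\Lambda_i(w,v)=\log(b_s(x)/\kappa_i)$, where $\kappa_i=\mu/\delta^2$ in the endpoint case and $\kappa_i=\mu/(2\delta\sin x_i)$ in the interior case. As a function of $w$, $\Lambda_i$ converges locally in $C^1$ to
$$\log\frac{w^q-v^q}{w^2-v^2}\qquad\text{or}\qquad\log\frac{w^q-v^q}{w-v},$$
respectively. Moreover,
$$|\Lambda_i(w,v)|\le C\log|w|\qquad(|w|\ge2|v|+2).\tag{25}$$
For $|w|\le L$ this follows from $h_i=w^q+o(1)$. For $|w|>L$, estimate (20) shows that $b_s/\kappa_i$ lies between two fixed powers of $\delta$, and $\log(1/\delta)\le C\log|w|$.

*Endpoint case.* Here $\delta K(s,x)\to2v/(w^2-v^2)$ and $|\delta K|\le C/|w^2-v^2|$. Use (19) with $\kappa=b_s(s)$. By dominated convergence and a rescaling of $w$,
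$$\eta(\delta v)\to J:=\frac2\pi\int_0^\infty\log\Bigl(\frac{2(w^q-1)}{q(w^2-1)}\Bigr)\frac{dw}{w^2-1}.$$
The integrand is positive because $q\ge4$. Since $\eta$ is odd, (24) follows.

*Interior case.* Use (19) with $\kappa=\kappa_i$, and fix a large $R$. On $|w|\le R$ we have $\delta K(s,x)=(w-v)^{-1}+o(1)$ uniformly. This part of (19) therefore converges to
$$\frac1\pi\,\mathrm{PV}\!\int_{-R}^R\log\Bigl(\frac{w^q-v^q}{w-v}\Bigr)\frac{dw}{w-v}.$$
Centre the interval at $v$, at a cost $O(R^{-1}\log R)$, and substitute $w=v(1\pm t)$. As $R\to\infty$, the expression tends to $J\operatorname{sgn}v$, where
$$J=\frac1\pi\int_0^\infty\log\Bigl(\frac{(1+t)^q-1}{1-(1-t)^q}\Bigr)\frac{dt}t.$$
This integral converges, and it is positive because $(1+t)^q+(1-t)^q>2$.

It remains to compare the parts $|w|>R$ for $v$ and for $1$. By monotonicity, $|h_i(w)|\ge\frac12\min(|w|,L)^q$ there. Also $\partial_s\log|\cos s-\cos x|=-K(s,x)$. These two facts give
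$$|\Lambda_i(w,v)-\Lambda_i(w,1)|\le\frac C{\min(|w|,L)}.$$
By (25) and the bounds on $K$ and $\partial_sK$, the two parts differ by at most
$$C\int_R^{\pi/\delta}\Bigl(\frac{\log w}{w^2}+\frac1{w\min(w,L)}\Bigr)dw\le C\frac{\log R}R+C\frac{\log(1/\delta)}L.$$
Letting $i\to\infty$ and then $R\to\infty$ proves (24).

**Step 4: contradiction.** Fix an odd $k\ge A+1$, and put $v_l=l-\frac12$. Inequality (22) holds for $\phi_k$, and also for the smooth function $g'$ in place of $\phi_k$. Apply it to $\phi_k-E_i^kg'$ and multiply by $\delta/\mu$. Since $\delta^k/\mu\le\delta$,
$$\sum_{l=0}^{k-1}(-1)^l\binom{k-1}lh_i'(v_l)\bigl[\eta(x_i+\delta v_l)^k-E_i^k\bigr]=O\bigl(\delta(1+|E_i|)^k\bigr)=o(1).$$
By (24), each term with $l\ge1$ is $o((1+|E_i|)^{k-1})$.

For $l=0$ we have $h_i'(-\frac12)\to q(-\frac12)^{q-1}\ne0$. Since $k-1$ is even, the bracket in this term has absolute value
$$k\int_{E_i-2J+o(1)}^{E_i}t^{k-1}\,dt\ge c(1+|E_i|)^{k-1}.$$
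So this term dominates the others, and the sum is bounded away from zero. This contradiction proves $(*)$ and completes the proof of Theorem 1. ∎
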